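\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\newcommand{\per}{\mathrm{per}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lifshitz and van Hove exponents beyond polynomial growth]
{Lifshitz and van Hove exponents on amenable Cayley graphs of superpolynomial growth}
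\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare, at low energies, the integrated density of states $N_\per$ of the Laplacian
on an amenable Cayley graph with its counterpart $N$ for subcritical percolation.
For polynomial growth Antunovi\'c and Veseli\'c proved $\ln|\ln N|\sim|\ln N_\per|$.
They asked whether $\ln\ln|\ln N|\sim\ln|\ln N_\per|$ holds for faster, for instance
exponential, growth. We prove this relation for every amenable group of superpolynomial
growth, outside a set of energies of finite logarithmic measure. We also show that the
exceptional set is necessary, even for exponential growth. Of the stronger relation known
for polynomial growth, one inequality holds on all amenable groups. The other one fails at
all small energies on the first Grigorchuk group and on a group of exponential growth.
\end{abstract}

\maketitle

\section{Introduction}
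The \emph{integrated density of states} (IDS) of an equivariant operator measures the
number of states per vertex below a given energy. For the Laplacian on $\ZZ^d$ it behaves
like $E^{d/2}$ near zero, which is called a \emph{van Hove singularity}. After random
dilution of the lattice, a state of small energy needs a large intact region. The IDS then
has a \emph{Lifshitz tail} of the form $\exp(-cE^{-d/2})$, see \cite{KN,KM}.

Antunovi\'c and Veseli\'c \cite{AV} showed that the two exponents agree on every Cayley
graph of polynomial growth. For amenable groups of superpolynomial growth their main
theorem gives an upper bound in terms of the volume of balls, and the conclusion that both
exponents are infinite. They asked whether the two asymptotics still agree after one more
logarithm is taken, and verified this for Lamplighter groups.

The present paper answers this question. We bound the IDS of the random operator from both
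sides by that of the periodic one, with no assumption on growth or regularity. The proposed
relation follows for all energies outside a small set, and an example shows that such a set
can really occur. We then ask whether the additional logarithm is needed at all, that is,
whether the theorem for polynomial growth extends verbatim, at least for most energies.
It does not. This is the most delicate part of the paper.

Section~\ref{s-results} contains the statements and their relation to earlier work.
In Section~\ref{s-abstract} the random IDS is reduced to a Faber--Krahn volume, which is
compared with the periodic IDS in Section~\ref{s-eigen}. The theorems on general amenable
groups are deduced in Section~\ref{s-general}. Sections~\ref{s-free} and~\ref{s-grig}
treat limits of virtually free groups and the Grigorchuk group. The last section discusses
two further groups of exponential growth.

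\section{Definitions and results}\label{s-results}
Let $\Gamma$ be an infinite group with unit $\iota$ and a finite symmetric generating set
$S\not\ni\iota$. Let $G$ be the Cayley graph, $k=|S|$ its degree and $|g|$ the word length.
We identify $g\in\Gamma$ with the operator $(gf)(x)=f(xg)$ on the real space
$\ell^2(\Gamma)$, and write $\tau(T)=\la\delta_\iota,T\delta_\iota\ra$ for the trace on the
von Neumann algebra generated by these operators. The Laplacian and its IDS are
\[
H=\sum_{s\in S}(1-s),\qquad N_\per(E)=\tau\big(\chi_{[0,E]}(H)\big).
\]
By Kesten's theorem, $\Gamma$ is amenable if and only if $N_\per(E)>0$ for all $E>0$.

Let $G_\omega$ be the subgraph produced by Bernoulli site or bond percolation. As in
\cite{AV}, we assume throughout that $0<p<p_c$. With $A_\omega$ and $D_\omega$ the
adjacency and degree operators of $G_\omega$, the \emph{adjacency} and \emph{Dirichlet
Laplacians} are $H^A_\omega=k-A_\omega$ and $H^D_\omega=2k-D_\omega-A_\omega$.
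For $\#\in\{A,D\}$ put
\[
N^\#(E)=\EE\big\{\la\delta_\iota,\chi_{[0,E]}(H^\#_\omega)\delta_\iota\ra\big\},
\]
where the integrand is zero if $\iota$ is not a vertex of $G_\omega$.

\begin{definition}
The \emph{van Hove function} and the \emph{Lifshitz function} are
\[
h(E):=|\ln N_\per(E)|,\qquad L(E):=\ln|\ln N^\#(E)|.
\]
\end{definition}

All results hold for both values of $\#$, both types of percolation and all $0<p<p_c$.
The positive constants $c,C$ may depend on these data and on $G$, and may change from line
to line. Limits in $E$ are taken as $E\searrow0$.

According to \cite{AV}, groups of polynomial growth satisfy
\begin{equation}\label{e-first}
\lim\frac{L(E)}{h(E)}=1,
\end{equation}
whereas amenable groups of superpolynomial growth satisfy
\begin{equation}\label{e-super}
\lim\frac{h(E)}{|\ln E|}=\lim\frac{L(E)}{|\ln E|}=\infty .
\end{equation}
The question in \cite[Section~2]{AV} is whether
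\begin{equation}\label{e-second}
\lim\frac{\ln L(E)}{\ln h(E)}=1
\end{equation}
under suitable conditions, such as exponential growth.
Our first result is a two-sided estimate.

\begin{theorem}\label{t-bounds}
Let $\Gamma$ be amenable. For all sufficiently small $E>0$ and all $0<\delta\le1$,
\[
\exp\Big(-C\,N_\per(e^{-\delta}E)^{-10/\delta}\Big)\le N^\#(E)\le
\exp\Big(-\frac{c\,E}{N_\per(E)}\Big).
\]
\end{theorem}

The general upper bound of \cite{AV} involves the volume of a ball of radius $cE^{-1/2}$,
so it never gives more than $L(E)\ge cE^{-1/2}$. Theorem~\ref{t-bounds} has no such
limitation. For instance, on $\ZZ_2\wr\ZZ^d$ one has $h(E)\asymp E^{-d/2}$ by \cite{BPS},
and hence $L(E)\asymp E^{-d/2}$. For arbitrary groups we obtain the following.

\begin{theorem}\label{t-main}
Let $\Gamma$ be amenable and of superpolynomial growth.
\begin{enumerate}[\rm(a)]
\item $\liminf L(E)/h(E)\ge1$.
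\item There is a set $X\subset{]0,\infty[}$, depending only on $G$, with
$\int_X dE/E<\infty$ and
\[
L(E)\le C\,h(E)\,(\ln h(E))^2\quad\text{for all small }E\notin X.
\]
In particular, \eqref{e-second} holds as $E\searrow0$ outside $X$.
\item If $\ln h(E/2)/\ln h(E)\to1$, then \eqref{e-second} holds without restriction.
\item The quotients $\ln L(E)/|\ln E|$ and $\ln h(E)/|\ln E|$ have the same upper limit
and the same lower limit.
\end{enumerate}
\end{theorem}

The constant in (a) is attained on Lamplighter groups, see Section~\ref{s-related}.
Next we describe what can happen on $X$.

\begin{theorem}\label{t-exceptional}
\begin{enumerate}[\rm(a)]
\item On every amenable Cayley graph of superpolynomial growth,
$\limsup \ln L(E)/h(E)\le1/2$.
\item There is a $3$-regular Cayley graph of an elementary amenable group of exponential
growth with $\limsup \ln L(E)/h(E)\ge1/3$. In particular,
\[
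\limsup\frac{\ln L(E)}{\ln h(E)}=\infty .
\]
\end{enumerate}
\end{theorem}

So exponential growth does not imply \eqref{e-second}, and the worst possible discrepancy
is exactly one exponentiation. We have not determined the optimal constant between $1/3$
and $1/2$. Finally, no exceptional set can rescue the stronger relation \eqref{e-first}.

\begin{theorem}\label{t-grig}
On the first Grigorchuk group, with its four standard generators,
\[
1<\liminf\frac{L(E)}{h(E)}\le\limsup\frac{L(E)}{h(E)}<\infty .
\]
The same holds on a Cayley graph of an amenable group of exponential growth.
\end{theorem}

\begin{remark}[Earlier work]
Later results on Lifshitz tails for general graphs, such as \cite{SSV,SWZ}, assume
polynomial growth. The work closest to ours is that of Bendikov, Pittet and Sauer
\cite{BPS}. They show that $1/N_\per$ agrees with the inverse of the $L^2$-isoperimetric
profile $\Lambda$ up to a constant dilation of the energy, provided that
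$\Lambda\circ\exp$ is doubling. Combined with the method of \cite{AV}, this already gives
\eqref{e-second} for many solvable groups. Theorems~\ref{t-bounds} and~\ref{t-main} need
no doubling hypothesis. Theorems~\ref{t-exceptional} and~\ref{t-grig} compare the two
functions at the same energy, and concern effects which such a dilation conceals.
The sources of individual techniques are named where they are used.
\end{remark}

\section{Abstract bounds on the IDS}\label{s-abstract}
Define the \emph{Faber--Krahn volume}
\[
F(E):=\min\big\{|\supp f|:\ f\ne0,\ \la f,Hf\ra\le E\|f\|^2\big\}.
\]
It is finite for $E>\inf\sigma(H)$. A minimiser can then be chosen non-negative, and its
support is connected. Since $\Gamma$ is infinite, $F(E)\to\infty$ as $E\searrow0$.
The next statement is the method of \cite{KM} and \cite[Section~3]{AV}, applied to an
optimal set.

\begin{proposition}\label{p-perc}
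Let $\Gamma$ be amenable. For small $E$ we have $e^{-CF(E)}\le N^\#(E)\le e^{-cF(E)}$.
Thus $L(E)=\ln F(E)+O(1)$.
\end{proposition}

\begin{proof}
Let $C_\iota$ be the cluster of $\iota$. Functions $f$ on $C_\iota$ satisfy
$\la f,H^D_\omega f\ra\ge\la f,H^A_\omega f\ra\ge\la|f|,H|f|\ra$. Hence
$N^\#(E)\le\PP(|C_\iota|\ge F(E))$. For $p<p_c$ the cluster size has an exponential tail
\cite{AV2}, which gives the upper bound.

Let $f$ be a minimiser for $F(E)$, and let $G'$ be the subgraph induced by $\supp f$ and
its neighbours. It is connected and $|G'|\le(k+1)F(E)$. If $G'$ is a cluster, then
$\la f,H^\#_\omega f\ra=\la f,Hf\ra$, so this cluster carries a normalised eigenfunction
$\varphi$ with eigenvalue at most $E$. After a translation we may assume
$\varphi(\iota)^2\ge1/|G'|$. The probability that $G'$ is a cluster is at least
$(p(1-p))^{k|G'|}$. This gives the lower bound.
\end{proof}

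\section{Bounds on the Faber--Krahn volume}\label{s-eigen}
In this section $\Gamma$ is amenable, and $E\in{]0,1]}$ is so small that $h(E)\ge1$.

\begin{proposition}\label{p-lower}
$F(E)\,N_\per(E)\ge E/(4k(k+1))$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be a minimiser for $F(E)$ and $\nu$ its spectral measure. The function
$(H-E)f$ has sum $-E\|f\|_1$ and at most $(k+1)F(E)$ non-zero values. Therefore
\[
E^2\|f\|_1^2\le(k+1)F(E)\,\|(H-E)f\|^2 .
\]
Since $\int(\lambda-E)\,d\nu\le0$ and $\sigma(H)\subset[0,2k]$,
\[
\|(H-E)f\|^2\le2k\int|\lambda-E|\,d\nu\le4k\int(E-\lambda)_+\,d\nu
\le4kE\,\|\chi_{[0,E]}(H)f\|^2 .
\]
By the triangle inequality, $\|\chi_{[0,E]}(H)f\|^2\le N_\per(E)\|f\|_1^2$.
\end{proof}

Put $p_t=e^{-tH}\delta_\iota$ and $\phi(t)=-\ln p_t(\iota)$. The function $\phi$ is
concave, $\phi(0)=0$, and $\phi(t)\le h(E')+tE'$ for every $E'>0$. In particular
$\phi(t)/t\to0$ as $t\to\infty$. Moreover,
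\begin{equation}\label{e-heat}
\|p_{t/2}\|_1=1,\qquad\|p_{t/2}\|^2=e^{-\phi(t)},\qquad
\frac{\la p_{t/2},Hp_{t/2}\ra}{\|p_{t/2}\|^2}=\phi'(t)\le\frac{\phi(t)}t .
\end{equation}
The next proof uses the truncation by which Grigor'yan \cite{Gr} links Faber--Krahn
inequalities to heat kernels.

\begin{proposition}\label{p-upper}
$\ln F(E)\le10\,\delta^{-1}h(e^{-\delta}E)$ for all $0<\delta\le1$.
\end{proposition}

\begin{proof}
Let $\varepsilon=\delta/3$, $E'=e^{-\delta}E$, $t=h(E')/(\varepsilon E')$ and $f=p_{t/2}$.
By \eqref{e-heat}, $\la f,Hf\ra\le(1+\varepsilon)E'\|f\|^2$. Put $s=\varepsilon\|f\|^2/2$
and $g=(f-s)_+$. Then $\la g,Hg\ra\le\la f,Hf\ra$ and
$\|g\|^2\ge\|f\|^2-2s=(1-\varepsilon)\|f\|^2$. As
$(1+\varepsilon)/(1-\varepsilon)\le1+\delta$, the Rayleigh quotient of $g$ is at most $E$.
Since $|\supp g|\le1/s$,
\[
\ln F(E)\le\phi(t)+\ln(2/\varepsilon)\le(1+3/\delta)h(E')+\ln(6/\delta)
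\le10\,h(E')/\delta .\qedhere
\]
\end{proof}

To avoid any change of the energy, we use the fact that taking absolute values lowers the
energy of a function which changes sign.

\begin{proposition}\label{p-sign}
Let $J=\int_{[0,E]}\lambda\,dN_\per(\lambda)$. Then
$\ln F(E)\le\lceil kJ^{-1/2}\rceil\ln(k+1)$.
\end{proposition}

\begin{proof}
The spectral measures of the vectors $\delta_\iota-\delta_s$, $s\in S$, add up to
$2\lambda\,dN_\per(\lambda)$. Choose $s$ whose measure $\nu$ satisfies
$\nu([0,E])\ge2J/k$. Let $n=\lceil kJ^{-1/2}\rceil$, let $T_n$ be the Chebyshev
polynomial, and put
\[
q(\lambda)=\frac{1-T_n(y)}{n^2(1-y)},\qquad y=1-\frac{\lambda-E}k .
\]
This is a polynomial of degree $n-1$. On $[0,2k]$ we have $q\ge0$ and
$(\lambda-E)q\le2k/n^2$. On $[0,E]$ we have $q\ge1$, because $T_n$ is convex on
$[1,\infty[$ and $T_n'(1)=n^2$.

The function $w=q(H)(\delta_\iota-\delta_s)$ is supported in the ball of radius $n$.
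The matrix $q(H)$ is symmetric with constant diagonal, so
$w(\iota)=-w(s)=\alpha$, where $\alpha=\frac12\int q\,d\nu\ge J/k\ge k/n^2$. Furthermore
\[
\la w,(H-E)w\ra=\int(\lambda-E)q^2\,d\nu\le4k\alpha/n^2\le4\alpha^2 .
\]
Passing from $w$ to $|w|$ removes the contribution $4\alpha^2$ of the edge $\{\iota,s\}$
to the energy and increases no other contribution. Hence $\la|w|,(H-E)|w|\ra\le0$, and
$F(E)\le(k+1)^n$.
\end{proof}

\section{Proofs of the theorems for general amenable groups}\label{s-general}

\begin{proof}[Proof of Theorem~\ref{t-bounds}]
Insert Propositions~\ref{p-lower} and~\ref{p-upper} into Proposition~\ref{p-perc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Theorem~\ref{t-bounds} says that
\begin{equation}\label{e-two}
h(E)-|\ln E|-C\le L(E)\le10\,\delta^{-1}h(e^{-\delta}E)+C .
\end{equation}
Together with \eqref{e-super} this gives (a), and the choice $\delta=\ln2$ gives (c)
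and (d).

For (b) we use Borel's argument on monotone functions, familiar from Nevanlinna theory.
The function $u(r)=\ln h(e^{-r})$ is finite and non-decreasing for large $r$, and tends to
infinity. For large integers $j$ let $r_j=\inf\{r:u(r)\ge j\}$, and put
\[
X=\big\{e^{-r}:\ r_j-j^{-2}\le r\le r_j\text{ for some }j\big\}.
\]
Then $\int_XdE/E\le\sum j^{-2}$. Let $E=e^{-r}\notin X$ be small, and choose $j$ with
$j-1\le u(r)<j$. Then $r\le r_j$, hence $r+j^{-2}<r_j$, and so
$u(r+j^{-2})<j\le u(r)+1$. With $\delta=j^{-2}$, \eqref{e-two} gives
$L(E)\le10e\,(1+\ln h(E))^2h(E)+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-exceptional}(a)]
Fix $r>0$ and let $\lambda_0=(N_\per(E)/2)^{1/r}$. For small $E$, \eqref{e-super} gives
$N_\per(\lambda_0)\le\lambda_0^r=N_\per(E)/2$. Hence $J\ge(N_\per(E)/2)^{1+1/r}$ in
Proposition~\ref{p-sign}. It follows that $\ln L(E)\le\frac12(1+1/r)h(E)+O(1)$.
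\end{proof}

\section{Estimates for limits of virtually free groups}\label{s-free}
At the spectral edge of a virtually free group, $1/N_\per$ grows only polynomially, while
$F$ grows much faster. We shall reproduce infinitely many such edges in one amenable group.

\begin{proposition}\label{p-hyp}
Let $\Gamma$ be a non-elementary hyperbolic group and $e_0=\inf\sigma(H)$.
For small $\eta>0$,
\[
N_\per(e_0+\eta)\ge c\,\eta^{3/2},\qquad\ln F(e_0+\eta)\ge c\,\eta^{-1/2}.
\]
\end{proposition}

\begin{proof}
The lazy transition operator $\Pi=1-H/2k$ is non-negative and has norm $\rho=1-e_0/2k$.
Let $\cG=\sum_{n\ge0}\rho^{-n}\Pi^n\delta_\iota$. We use three results of Gou\"ezel
\cite[Theorems~1.1 and~2.3, Lemma~2.5]{Go}:
\begin{enumerate}[\rm(i)]
\item $\tau(\Pi^n)\sim C\rho^nn^{-3/2}$;
\item $\cG(xy)\le C\cG(x)\cG(y)$ whenever $|xy|=|x|+|y|$;
\item $\sum_{|x|=r}\cG(x)^2\le C$ for all $r$.
\end{enumerate}
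We also use Haagerup's inequality for hyperbolic groups \cite{dlH,Jo}: convolution with a
function $u$ supported on the sphere of radius $r$ has norm at most $C(1+r)\|u\|$.

The first assertion follows from (i) by Karamata's Tauberian theorem. Splitting the loops
at $\iota$ which visit $x$ at their first visit gives
$\cG(x)^2/\cG(\iota)\le\sum_{n\ge2|x|}\rho^{-n}\tau(\Pi^n)$. So $\cG$ vanishes at infinity,
and (ii) improves this to $\cG(x)\le Ce^{-c|x|}$.

Let $U$ be the support of a minimiser for $F(e_0+\eta)$. The restriction of $\Pi$ to $U$
has a normalised eigenfunction $f\ge0$ with eigenvalue at least $\rho-\eta/2k$. Hence
\[
\frac{2k\rho}\eta\le\sum_{n\ge0}\rho^{-n}\la f,\Pi^nf\ra=\sum_x\cG(x)\la f,xf\ra .
\]
For $R\ge1$ the terms with $|x|\le R$ contribute at most $CR^2$, by (iii) and Haagerup's
inequality. The others contribute at most $Ce^{-cR}|U|$, since
$\sum_x\la f,xf\ra=\|f\|_1^2\le|U|$. Taking for $R$ a large multiple of $\ln(2|U|)$, we get
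$1/\eta\le C\ln^2(2|U|)$.
\end{proof}

The following construction is a variant of the amenable lacunary hyperbolic groups of
Ol'shanskii, Osin and Sapir \cite{OOS}. We consider groups generated by an involution $a$
and an element $z$, with $S=\{a,z,z^{-1}\}$, and write $a_i=z^iaz^{-i}$. Let $\mathcal V$
be the class of such groups which are virtually free and map onto $W=\ZZ_2\wr\ZZ$, with
$a$ going to the lamp and $z$ to the shift. They are non-elementary hyperbolic, finitely
presented and residually finite.

\begin{lemma}\label{l-step}
For $\Lambda\in\mathcal V$ and an integer $R\ge1$ there is $\Lambda'\in\mathcal V$ with the
same relations of length at most $R$, in which $\la a_0,\dots,a_R\ra$ is finite.
\end{lemma}

\begin{proof}
Choose a finite quotient $\Phi$ of $\Lambda$ into which the ball of radius $R$ injects.
The image $\bar\Lambda$ of $\Lambda$ in $\Phi\times W$ has the same relations of length at
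most $R$, and its subgroup $K=\la a_0,\dots,a_R\ra$ is finite. Put
\[
\Lambda'=\la K,z\mid za_iz^{-1}=a_{i+1},\ 0\le i<R\ra .
\]
This HNN extension of a finite group is virtually free, and it maps onto $\bar\Lambda$.
A relation of $\bar\Lambda$ of length at most $R$ has exponent sum zero in $z$. Up to
conjugation by a power of $z$ it is therefore a word in $a_0,\dots,a_R$ which is trivial
in $K$. So it holds in $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-exceptional}(b)]
Start with $\Gamma_1=\ZZ_2*\ZZ$ and $R_0=1$. Given $\Gamma_n\in\mathcal V$, denote its
spectral bottom, periodic IDS and Faber--Krahn volume by $e_n$, $N_n$ and $F_n$.
By Proposition~\ref{p-hyp} there is $\eta_n\in{]0,1/n[}$ such that
\[
\ln\ln F_n(E_n)\ge\Big(\frac13-\frac1n\Big)|\ln\nu_n|,\quad\text{where }
E_n=e_n+2\eta_n,\quad\nu_n=\tfrac12N_n(e_n+\eta_n).
\]
Choose $R_n>R_{n-1}$ larger than the lengths of a finite set of defining relations of
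$\Gamma_n$, and so large that every group with the same relations of length at most $R_n$
satisfies
\begin{equation}\label{e-local}
N_\per(E_n)\ge\nu_n,\qquad F(E_n)\ge F_n(E_n).
\end{equation}
The first inequality can be achieved because each moment of $dN_\per$ is determined by a
finite ball, and convergence of moments implies weak convergence. The second one concerns
only connected sets with fewer than $F_n(E_n)$ vertices. Obtain $\Gamma_{n+1}$ from
Lemma~\ref{l-step} with $R=R_n$. It is a quotient of $\Gamma_n$.

Let $\Gamma$ be the direct limit. It maps onto $W$, so it has exponential growth. The
$a_i$ generate a locally finite normal subgroup with quotient $\ZZ$, so $\Gamma$ is
elementary amenable. It has the same relations of length at most $R_n$ as $\Gamma_n$.
Finitely supported test functions on $\Gamma$ can thus be transferred to $\Gamma_n$ for
large $n$, whence $e_n\to0$ and $E_n\to0$. By \eqref{e-local} and
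Proposition~\ref{p-perc}, $\ln L(E_n)\ge(\frac13-o(1))h(E_n)$.
\end{proof}

\section{Estimates for the Grigorchuk group}\label{s-grig}
For summable $u\ge0$ let $\Ent(u)=\sum_xu(x)\ln(\|u\|_1/u(x))\in[0,\infty]$. This
functional is homogeneous and concave, hence superadditive and monotone. Define
\[
\psi(t):=\inf\big\{t\la f,Hf\ra+\Ent(f^2):\ \|f\|=1\big\}.
\]
It suffices to use finitely supported $f\ge0$. Directly from the definition,
\begin{equation}\label{e-psi}
\psi(t)\le tE+\ln F(E),\qquad\psi(t+r)\le(1+r/t)\psi(t)\quad(r\ge0).
\end{equation}
Thus $\psi$ plays the same role for $L$ as $\phi$ does for $h$. We first show that
$\psi-\phi$ tends to infinity, without any rate. We then show that on the Grigorchuk group
this difference at least doubles, up to a \emph{bounded} error, when $t$ is multiplied by
four. Together these facts force it to be of the same order as $\phi$.

\subsection{A general divergence result}

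\begin{proposition}\label{p-div}
If $\Gamma$ is amenable and of superpolynomial growth, then $\psi(t)-\phi(t)\to\infty$ as
$t\to\infty$.
\end{proposition}

A bounded difference would make Young's convolution inequality sharp up to a constant
factor. The case of a factor close to one is studied in \cite{CC}. For an arbitrary factor
we use two theorems on approximate groups, in which $C'$ depends only on $C$.
\begin{itemize}
\item (Tao's Balog--Szemer\'edi--Gowers theorem \cite[Section~5]{Ta}.) Suppose that
$|U|,|V|\in[n/C,Cn]$ and that $xv=x'v'$ has at least $n^3/C$ solutions with $x,x'\in U$,
$v,v'\in V$. Then a translate of a finite $C'$-approximate group contains at least $n/C'$
points of $V$.
\item (Breuillard, Green and Tao \cite[Theorem~1.6]{BGT}.) A finite $C$-approximate group
is covered by $C'$ left cosets of a finitely generated finite-by-nilpotent subgroup.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p-div}]
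Suppose that along a sequence $t\to\infty$ there are normalised, finitely supported $f\ge0$
with $t\la f,Hf\ra+\Ent(f^2)\le\phi(t)+C$. Constants below do not depend on $t$.

\emph{Step 1.} Let $(X_s)$ be the stationary Markov chain on $\supp f$ which jumps from $x$
to a neighbour $y$ at rate $f(y)/f(x)$ and has one-dimensional distribution $f^2$.
Put $u=f^{3/2}$. Restricting the heat semigroup to $\supp f$ decreases its kernel, so the
Feynman--Kac formula and Jensen's inequality give
\begin{align*}
\la u,e^{-tH/2}u\ra&\ge\EE\Big\{f(X_0)^{1/2}f(X_{t/2})^{1/2}
\exp\Big(-\int_0^{t/2}\frac{Hf}f(X_s)\,ds\Big)\Big\}\\
&\ge\exp\big(-\tfrac12\Ent(f^2)-\tfrac t2\la f,Hf\ra\big)\ge c\,e^{-\phi(t)/2}.
\end{align*}
With $q=p_{t/2}/\|p_{t/2}\|$ this means
\begin{equation}\label{e-young}
\sum_{x,y}u(x)q(x^{-1}y)u(y)\ge c .
\end{equation}

\emph{Step 2.} For $i,j,l\ge0$ let $U_i=\{2^{-i-1}<f^2\le2^{-i}\}$ and
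$V_l=\{2^{-l-1}<q^2\le2^{-l}\}$. The sequences $\alpha_i=2^{-i}|U_i|$ and
$\beta_l=2^{-l}|V_l|$ have sums at most $2$. Let $n_{ijl}$ count the pairs
$(x,y)\in U_i\times U_j$ with $x^{-1}y\in V_l$, and put
$\gamma_{ijl}=2^{-3i/4-3j/4-l/2}n_{ijl}$. By \eqref{e-young}, $\sum\gamma_{ijl}\ge c$.

The number $n_{ijl}$ is at most the product of any two of $|U_i|,|U_j|,|V_l|$. Hence
$n_{ijl}\le|U_i|^{1-w_1}|U_j|^{1-w_2}|V_l|^{1-w_3}$ for every probability vector $w$.
Start from $w=(\frac14,\frac14,\frac12)$ and move weight $\frac18$ from the position of the
smallest of $i,j,l$ to that of the largest. This yields
\[
\gamma_{ijl}\le2^{-r/8}(\alpha_i+\alpha_j+\beta_l)^2,\qquad r=\max(i,j,l)-\min(i,j,l).
\]
Consequently $\sum\gamma_{ijl}^{1/2}\le C$, and so $\gamma_{ijl}\ge c$ for some triple.
For this triple $r$ is bounded. With $n=2^l$, the three sets have at most $Cn$ elements and
$n_{ijl}\ge cn^2$. So each of them also has at least $cn$ elements.

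By the Cauchy--Schwarz inequality, $xv=x'v'$ has at least $n_{ijl}^2/|U_j|\ge cn^3$
solutions with $x,x'\in U_i$ and $v,v'\in V_l$. The two quoted theorems provide a left
coset $Y$ of a finitely generated finite-by-nilpotent subgroup with $|Y\cap V_l|\ge cn$.
(A two-sided translate of a subgroup is a left coset of a conjugate.) Thus
$\|q\chi_Y\|\ge c_0>0$.

\emph{Step 3.} This subgroup has polynomial growth and therefore infinite index. Fix an
integer $M>4/c_0^2$. The Schreier graph of the cosets is infinite and connected, so there
are $M$ distinct cosets $gY$ with $|g|\le M$. For these $g$, the symmetry $q(x)=q(x^{-1})$
and \eqref{e-heat} give
\[
\|q(g\,\cdot)-q\|\le M\sqrt{2\la q,Hq\ra}\le M\sqrt{2\phi(t)/t}\longrightarrow0 .
\]
For large $t$ we get $\|q\chi_{gY}\|\ge c_0/2$ on $M$ disjoint sets. This contradicts
$\|q\|=1$.
\end{proof}

\subsection{Transfer of entropy inequalities}
Call a finite symmetric measure $\mu$ on a finitely generated group \emph{admissible} if
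its support generates the group and the word length has an exponential moment. Put
$\Delta_\mu=\sum_g\mu(g)(1-g)$ and $\cE_\mu(f)=\la f,\Delta_\mu f\ra$. The triangle
inequality gives
\begin{equation}\label{e-path}
\|f-gf\|^2\le C|g|^2\cE_\mu(f).
\end{equation}
In particular, any two admissible forms on the same group are comparable. We write
$\LS_\mu(t,s)$, or $\LS_{\Delta_\mu}(t,s)$, for the logarithmic Sobolev inequality
\[
s\|f\|^2\le t\,\cE_\mu(f)+\Ent(f^2)\qquad\text{for all }f\in\ell^2 .
\]
Below, $t,s\ge0$ in all hypotheses, and constants never depend on $t$ or $s$.

\begin{lemma}\label{l-transfer}
Let $\mu,\mu'$ be admissible on $\Lambda,\Lambda'$. Let
$T\colon\ell^2(\Lambda)\to\ell^2(\Lambda')$ have non-negative entries, row sums $1$,
column sums $m$, and columns of uniformly bounded entropy. Assume
\[
\cE_{\mu'}(Tf)\le\cE_\mu(f),\qquad\|Tf\|^2\ge m\|f\|^2-C\cE_\mu(f).
\]
Then $\LS_{\mu'}(t,s)$ implies $\LS_\mu(t/m+Cs,s-C)$.
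\end{lemma}

\begin{proof}
We have $(Tf)^2\le T(f^2)$, and $T(f^2)$ is a marginal of the measure $T(x,y)f(y)^2$.
Hence $\Ent((Tf)^2)\le m\Ent(f^2)+C\|f\|^2$. Apply $\LS_{\mu'}(t,s)$ to $Tf$ and divide
by $m$.
\end{proof}

If $\Lambda=\Lambda'$ and $T$ is convolution with a symmetric probability measure having
an exponential moment, then $m=1$ and only $\cE_{\mu'}(Tf)\le\cE_\mu(f)$ needs checking.
Indeed, $\la f,(1-T^2)f\ra\le C\cE_\mu(f)$ by \eqref{e-path}.

Let $K\le\Lambda$ have finite index $m$, and let $|\mu|$ be the mass of $\mu$. The
\emph{induced measure} $\mu_K$ is $|\mu|$ times the law of the first return to $K$ of the
right random walk with step distribution $\mu/|\mu|$. Hitting times of $K$ have exponential
tails, since the cosets $Kx$ form a finite irreducible Markov chain. It follows that
$\mu_K$ is admissible.

\begin{lemma}\label{l-induce}
$\cE_{\mu_K}(f)$ is the minimum of $\cE_\mu$ over all extensions of $f$ to $\Lambda$.
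Moreover,
\[
\LS_\mu(t,s)\Rightarrow\LS_{\mu_K}(t/m+Cs,s-C),\qquad
\LS_{\mu_K}(t,s)\Rightarrow\LS_\mu(mt,s).
\]
\end{lemma}

\begin{proof}
Let $T(x,\cdot)$ be the hitting distribution on $K$ from $x\in\Lambda$. By left invariance
under $K$, every column of $T$ is a rearrangement of the $m$ rows $T(r,\cdot)$, where $r$
runs through representatives of the cosets $Kr$. So it has sum $m$ and bounded entropy.
The function $\Delta_\mu Tf$ vanishes off $K$ and equals $\Delta_{\mu_K}f$ on $K$. Hence
$Tf$ is the extension of least energy, and $\cE_\mu(Tf)=\cE_{\mu_K}(f)$. By \eqref{e-path},
\[
m\|f\|^2-\|Tf\|^2=\frac12\sum_r\sum_{y,y'\in K}T(r,y)T(r,y')\|yf-y'f\|^2
\le C\cE_{\mu_K}(f).
\]
Lemma~\ref{l-transfer} gives the first implication. For the second, apply
$\LS_{\mu_K}(t,s)$ to the restrictions of $f\in\ell^2(\Lambda)$ to the $m$ cosets $xK$.
Each has energy at most $\cE_\mu(f)$, and $\Ent$ is superadditive.
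\end{proof}

The next lemma says that on a product of torsion groups, correlations between the two
coordinates of a step cost only a bounded error.

\begin{lemma}\label{l-product}
Let $K$ be a finitely generated torsion group. Let $\nu$ be admissible on $K\times K$, with
marginals $\mu_1,\mu_2$. If $\LS_{\mu_1}(t,s)$ and $\LS_{\mu_2}(t,s)$ hold, then so does
$\LS_\nu(t+Cs,2s-C)$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{\mu_1}\otimes1+1\otimes\Delta_{\mu_2}$. Apply the hypotheses in each
variable separately and add. The two conditional entropies of a pair sum to at most its
joint entropy, so we obtain $\LS_\Delta(t,2s)$. By Lemma~\ref{l-transfer} it remains to
find $\kappa>0$ such that $T=(1+\kappa\Delta)^{-1}$ satisfies
$\la Tf,\Delta Tf\ra\le\cE_\nu(f)$. Note that $T$ is convolution with a symmetric
probability measure having an exponential moment.

We claim that for $g\in K$ and $i=1,2$,
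\[
|\la f,(1-g)f'\ra|\le C|g|^2\,\cE_{\mu_i}(f)^{1/2}\cE_{\mu_i}(f')^{1/2}.
\]
For a generator $g$ of order $n$ this follows from \eqref{e-path} and
$1-g=\frac1n\sum_{j=0}^{n-1}(1-g^j)(1-g)$. The general case follows by induction on $|g|$
from $1-gg'=(1-g)+(1-g')-(1-g)(1-g')$. Thus
$1-g=\Delta_{\mu_i}^{1/2}Y_i(g)\Delta_{\mu_i}^{1/2}$ with $\|Y_i(g)\|\le C|g|^2$. Now
\[
\Delta-\Delta_\nu=\sum_{g_1,g_2}\nu(g_1,g_2)\,(1-g_1)\otimes(1-g_2),
\]
and $\|(\Delta_{\mu_1}^{1/2}\otimes\Delta_{\mu_2}^{1/2})f\|\le\|\Delta f\|$. Therefore
\[
|\la f,(\Delta-\Delta_\nu)f'\ra|\le C_1\|\Delta f\|\,\|\Delta f'\|.
\]
Comparability of the forms and boundedness of $\Delta$ also give
$\cE_\nu(f)\ge c_1\|\Delta f\|^2$. Put $w=Tf$, $x=\|\Delta w\|$ and $y=\|\Delta^2w\|$.
Since $f=w+\kappa\Delta w$,
\begin{align*}
\cE_\nu(f)&=\cE_\nu(w)+2\kappa\la\Delta w,\Delta_\nu w\ra+\kappa^2\cE_\nu(\Delta w)\\
&\ge\la w,\Delta w\ra-C_1x^2+2\kappa(x^2-C_1xy)+c_1\kappa^2y^2\\
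&\ge\la w,\Delta w\ra+(2\kappa-C_1-C_1^2/c_1)\,x^2 .
\end{align*}
Any sufficiently large $\kappa$ will do.
\end{proof}

\subsection{Renormalisation}
We recall standard facts on the first Grigorchuk group $\fG$, see
\cite[Chapter~VIII]{dlH2}. It is a torsion group of intermediate growth, and hence
amenable. It is generated by involutions $\ga,\gb,\gc,\gd$, and $B=\{1,\gb,\gc,\gd\}$ is a
subgroup. The subgroup $\Sigma=\la B,\ga B\ga\ra$ has index two. It embeds into
$\fG\times\fG$ by
\[
\gb\mapsto(\ga,\gc),\qquad\gc\mapsto(\ga,\gd),\qquad\gd\mapsto(1,\gb),
\]
with conjugation by $\ga$ exchanging the coordinates. The image has finite index and
projects onto both factors. So $K=\{g:(g,1)\in\Sigma\}$ has finite index $m$ in $\fG$, the
subgroup $K\times K$ has index $m$ in $\Sigma$, and
\begin{equation}\label{e-goursat}
g_1\in K\iff g_2\in K\qquad\text{for }(g_1,g_2)\in\Sigma .
\end{equation}
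Consider the projections $P=\frac12(1+\ga)$, $Q=\frac14(1+\gb+\gc+\gd)$ and $Q'=\ga Q\ga$,
and write $P^\perp=1-P$. Then $H=2P^\perp+4Q^\perp$.

\begin{proposition}\label{p-hove}
On $\fG$ there is a convex non-increasing function
$h_\infty\colon{]0,\infty[}\to[0,\infty[$ with
\[
h_\infty(E/2)=2h_\infty(E),\qquad h(E)=h_\infty(E)+o(1/E).
\]
For large $t$ we have $\phi(t),\psi(t)\le C\sqrt t$ and $\phi(4t)\le2\phi(t)+C$.
\end{proposition}

\begin{proof}
For two projections $P_1,P_2$ in a group von Neumann algebra and $0\le x<\pi^2/4$, let
\[
n_{P_1,P_2}(x)=\tau\big(\chi_{[\cos^2\sqrt x,\,1]}(P_1P_2P_1)\big).
\]
This is the distribution function of the squared angle between them, and it is symmetric in
$P_1,P_2$. By Halmos' two subspace theorem \cite{Ha}, the pair decomposes into a commuting
part and $2\times2$ blocks. On a block with angle $\theta$, the eigenvalues $\lambda$ of
$\alpha P_1^\perp+\beta P_2^\perp$ solve $(1-\lambda/\alpha)(1-\lambda/\beta)=\cos^2\theta$.
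Thus, for $0\le E<\min(\alpha,\beta)$,
\begin{equation}\label{e-halmos}
\tau\big(\chi_{[0,E]}(\alpha P_1^\perp+\beta P_2^\perp)\big)=n_{P_1,P_2}(x),\qquad
\cos^2\sqrt x=\Big(1-\frac E\alpha\Big)\Big(1-\frac E\beta\Big).
\end{equation}
With $n=n_{P,Q}$ we get $N_\per(E)=n(x(E))$, where $x(E)=\frac34E+O(E^2)$.

The operator $M=\frac12(Q^\perp+Q'^\perp)$ lies in the group ring of $\Sigma$, commutes
with $\ga$, and satisfies $PQP=P(1-M)$. Since $\tau(\ga g)=0$ for $g\in\Sigma$, it follows
that $2n(x)=\tau(\chi_{[0,\sin^2\sqrt x]}(M))$. This trace can be computed in
$\fG\times\fG$. There $B\subset\la\ga\ra\times B$ and $\ga B\ga\subset B\times\la\ga\ra$, so
\[
M\le\tfrac12(P_1^\perp+P_2^\perp),\qquad P_1=P\otimes Q,\quad P_2=Q\otimes P .
\]
The min-max principle for $\tau$ and \eqref{e-halmos} give $2n(x)\ge n_{P_1,P_2}(4x)$ for
$x<\pi^2/16$. We have $P_1P_2P_1=PQP\otimes QPQ$. Also
$\cos\theta_1\cos\theta_2\ge\cos\sqrt{\theta_1^2+\theta_2^2}$ for
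$\theta_i\in[0,\pi/2]$, because $\cos\sqrt x$ is convex on $[0,\pi^2]$. Hence
\begin{equation}\label{e-conv}
2n(x)\ge(n*n)(4x),\qquad0\le x<\pi^2/16,
\end{equation}
where $n*n$ is the distribution function of $dn*dn$.

By \eqref{e-conv}, the positive non-increasing function $\ell=-\ln(n/2)$ satisfies
$\ell((x_1+x_2)/4)\le\ell(x_1)+\ell(x_2)$ for small $x_1,x_2>0$. So for every $x>0$ the
sequence $2^{-j}\ell(2^{-j}x)$ is eventually non-increasing. Its limit $\ell_\infty$ is
monotone, satisfies $\ell_\infty(x/2)=2\ell_\infty(x)$, and is midpoint convex. It is
therefore convex and continuous, and by monotonicity the convergence is locally uniform.
The first assertion follows with $h_\infty(E)=\ell_\infty(3E/4)$.

In particular $h(E)\le C/E$, and $\ln F(E)\le C/E$ by Proposition~\ref{p-upper}. The choice
$E=t^{-1/2}$ gives $\phi(t),\psi(t)\le C\sqrt t$.

Finally let $Z(t)=\int e^{-4tx/3}\,dn(x)$. Both $Z(t)$ and
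$e^{-\phi(t)}=\int e^{-tE}dN_\per(E)$ are at least $e^{-C\sqrt t}$. For a large constant
$C'$, at least half of each integral therefore comes from $E\le C't^{-1/2}$, respectively
$x\le x(C't^{-1/2})$. In this range $4tx(E)/3=tE+O(1)$. Thus $\phi(t)=-\ln Z(t)+O(1)$.
Integration by parts and \eqref{e-conv} give
$Z(4t)\ge\frac12Z(t)^2-e^{-ct}\ge\frac14Z(t)^2$ for large $t$.
\end{proof}

For $\psi$ we need the opposite inequality. The idea of inducing a random walk on the level
stabiliser and projecting it to the factors is due to Bartholdi and Vir\'ag \cite{BV} and
Kaimanovich \cite{Ka}.

\begin{proposition}\label{p-lif}
On $\fG$ we have $\psi(4t)\ge2\psi(t)-C$ for large $t$.
\end{proposition}

\begin{proof}
For $u,v>0$ let $H_{u,v}=P^\perp/u+Q^\perp/v$. We first show that
\begin{equation}\label{e-series}
\LS_{H_{u',v'}}(t,s)\Rightarrow\LS_{H_{u,v}}(t+Cs,s-C)\qquad\text{if }u+v=u'+v'.
\end{equation}
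Exchanging the roles of $P$ and $Q$ if necessary, assume $v'<v$. Then
$T=1-\frac{v-v'}vQ^\perp$ is convolution with a symmetric probability measure, and
\[
Q^\perp Tf=\frac{v'}vQ^\perp f,\qquad
\|P^\perp Tf\|\le\|P^\perp f\|+\frac{v-v'}v\|Q^\perp f\|.
\]
As $u'=u+(v-v')$, the Cauchy--Schwarz inequality gives
\[
\frac{\|P^\perp Tf\|^2}{u'}\le\frac{\|P^\perp f\|^2}u+\frac{v-v'}{v^2}\|Q^\perp f\|^2 .
\]
Hence $TH_{u',v'}T\le H_{u,v}$, and Lemma~\ref{l-transfer} proves \eqref{e-series}.

Let $\nu$ be the measure induced on $\Sigma$ by the counting measure on $S$. For
$f\in\ell^2(\fG)$ and $x\in\Sigma$ put $f_1(x)=f(x)$ and $f_2(x)=f(x\ga)$. Then
\[
\la f,Hf\ra=\|f_1-f_2\|^2+4\|Q^\perp f_1\|^2+4\|Q'^\perp f_2\|^2 .
\]
Minimising over $f_2$ yields $\Delta_\nu=4Q^\perp+\frac45Q'^\perp$. The first coordinate map
sends $Q,Q'$ to $P,Q$, and the second sends them to $Q,P$. So the marginals $\mu_1,\mu_2$
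of $\nu$ have the Laplacians $H_{1/4,5/4}$ and $H_{5/4,1/4}$. By \eqref{e-goursat}, the
$\nu$-walk lies in $K\times K$ exactly when either one of its coordinates lies in $K$.
The marginals of $\nu_{K\times K}$ are therefore $(\mu_1)_K$ and $(\mu_2)_K$.

Put $s=\psi(t)$, which is large by Proposition~\ref{p-div}. Since $H=2H_{1,1/2}$, we have
$\LS_{H_{1,1/2}}(2t,s)$. We obtain successively
\begin{align*}
&\LS_{\mu_i}(2t+Cs,\ s-C)&&\text{by \eqref{e-series}},\\
&\LS_{(\mu_i)_K}(2t/m+Cs,\ s-C)&&\text{by Lemma~\ref{l-induce}},\\
&\LS_{\nu_{K\times K}}(2t/m+Cs,\ 2s-C)&&\text{by Lemma~\ref{l-product}},\\
&\LS_H(4t+Cs,\ 2s-C)&&\text{by Lemma~\ref{l-induce}, applied twice}.
\end{align*}
By \eqref{e-psi}, $2\psi(t)-C\le\psi(4t+Cs)\le\psi(4t)+C\psi(t)\psi(4t)/t$. The last term
is bounded, because $\psi(t)\le C\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-grig} for $\fG$]
Let $D=\psi-\phi$. Propositions~\ref{p-hove} and~\ref{p-lif} give a constant $C_0>0$ with
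$D(4t)-C_0\ge2(D(t)-C_0)$ for large $t$. By Proposition~\ref{p-div}, $D(t)-C_0\ge1$ for all
large $t$. Iteration gives
\begin{equation}\label{e-gap}
\psi(t)\ge\phi(t)+c\sqrt t\qquad\text{for all large }t .
\end{equation}
As $\phi\ge0$, \eqref{e-psi} implies $\ln F(E)\ge c/E$, and Proposition~\ref{p-upper}
implies $h(E)\ge c/E$. So $h$, $h_\infty$ and $L$ are all of order $1/E$, and
$\limsup L/h<\infty$.

Given a small $E$, let $-t$ be the slope of a supporting line of $h_\infty$ at $E$:
\[
h_\infty(\lambda)+t\lambda\ge I:=h_\infty(E)+tE\qquad\text{for all }\lambda>0 .
\]
The choices $\lambda=2E$ and $\lambda=E/2$ show that
$h_\infty(E)/2\le tE\le2h_\infty(E)$. So $t\asymp E^{-2}$ and $I\asymp1/E$. Fix $R$,
independent of $E$, with $h(E/R)\ge I$ and $tRE\ge I$. In the formula
\[
e^{-\phi(t)}=t\int_0^\infty e^{-t\lambda-h(\lambda)}\,d\lambda ,
\]
each of the ranges $\lambda<E/R$ and $\lambda>RE$ contributes at most $e^{-I}$. By
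Proposition~\ref{p-hove}, the remaining range contributes at most $tRE\,e^{-I+o(1/E)}$.
Hence $\phi(t)\ge h(E)+tE-o(1/E)$. By \eqref{e-psi} and \eqref{e-gap},
\begin{equation}\label{e-final}
\ln F(E)\ge\psi(t)-tE\ge h(E)+c/E\qquad\text{for all small }E .
\end{equation}
Proposition~\ref{p-perc} now gives $\liminf L/h>1$.
\end{proof}

\section{Related examples}\label{s-related}
We close by showing that among groups of exponential growth, both strict inequality and
equality occur in Theorem~\ref{t-main}(a).

\subsection{A direct product}
Let $W=\ZZ_2\wr\ZZ$. The group $\Gamma=\fG\times W$ is amenable and of exponential growth.
Generate it by the union of the generating sets of the factors, so that
$H_\Gamma=H_\fG\otimes1+1\otimes H_W$.

\begin{proof}[Proof of Theorem~\ref{t-grig} for $\Gamma$]
Restricting a test function to a suitable fibre $\fG\times\{w\}$ shows that
$F_\Gamma\ge F_\fG$. The spectral measure of $H_\Gamma$ is the convolution of those of the
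factors. So for fixed $0<\varepsilon<1$,
\[
h_\fG(E)\le h_\Gamma(E)\le h_\fG((1-\varepsilon)E)+h_W(\varepsilon E).
\]
By \cite{AV}, $h_W(E)=E^{-1/2+o(1)}$. The function $Eh_\infty(E)$ is continuous and
periodic in $\ln E$. Letting $\varepsilon\to0$, we obtain
$h_\Gamma(E)=h_\fG(E)+o(1/E)$. Now \eqref{e-final} and Propositions~\ref{p-perc}
and~\ref{p-upper} give $h_\Gamma(E)+c/E\le L_\Gamma(E)\le C/E$.
\end{proof}

\subsection{Lamplighter groups}
Take the Cayley graph of $\ZZ_m\wr\ZZ$ which is the horocyclic product of two
$(m+1)$-regular trees. By \cite{DS,BW},
\[
dN_\per=(m-1)^2\sum_{n\ge2}m^{-n}\sum_{j=1}^{n-1}\delta_{2m(1-\cos(j\pi/n))},
\]
and the eigenvalue $2m(1-\cos(\pi/n))$ has an eigenfunction supported on at most
$(n+1)m^n$ vertices. Let $n$ be the least integer for which this eigenvalue is at most $E$.
Then $N_\per(E)\le Cnm^{-n}$ and $F(E)\le(n+1)m^n$. Proposition~\ref{p-perc} and
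Theorem~\ref{t-main}(a) show that \eqref{e-first} holds on this graph.

\end{document}
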